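\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}_q}
\DeclareMathOperator{\vol}{vol}

\title{Cross products, Cramer's rule and volumes in vector spaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covert, Hart, Iosevich, Koh and Rudnev used Fourier analytic incidence estimates to show that a product-like set $E \subset \F^3$ with $|E| \ge Cq^{\frac{15}{8}}$ determines every volume, and that an arbitrary set with $|E| \ge Cq^2$ determines a positive proportion of the volumes. We obtain both theorems from a single count, whose only ingredients are one variance computation and Cramer's rule in the plane. Their theorems on Cartesian products are recovered by counting pairs among $q+1$ points.

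Two short additions to the argument lower the exponent $\frac{15}{8}$ to $\frac53$ and show that every $E \subset \F^d$, $d \ge 3$, with $|E|>q^{d-1}$ determines every volume. A hyperplane through the origin shows that the last condition is best possible.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question of sum-product type asks how large a subset $A$ of the finite field $\F$ must be before a given polynomial, with its variables restricted to $A$, takes every value. When the polynomial is the determinant, the question has a geometric form. For $E \subset \F^d$ put
$$ \vol(E)=\{\det(x^1, \dots, x^d): x^j \in E\},$$
where the $x^j$ are the rows of the matrix. One would like to know when $\vol(E)=\F$.

Throughout, $q$ is any prime power and $H_n$ denotes an $n$-dimensional linear subspace. A set $E \subset \F^3$ is {\it product-like}, with constant $K \ge 1$, if
$$ |E \cap H_n| \le K|E|^{\frac n3} \quad \text{for every } H_n.$$
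For instance, $A \times A \times A$ is product-like with $K=1$. The main results of Covert, Hart, Iosevich, Koh and Rudnev (\cite{CHIKR}, Theorems 2.6, 2.7, 2.8 and 2.10) can be collected as follows.

\begin{theorem} \label{source} Let $C$ be sufficiently large, depending only on $K$ in {\rm (i)} and absolute in {\rm (iv)}.
\begin{itemize}
\item[\rm (i)] If $E \subset \F^3$ is product-like and $|E| \ge Cq^{\frac{15}{8}}$, then $\F^{*} \subset \vol(E)$.
\item[\rm (ii)] If $|A|>\sqrt q$, then $|\vol(A \times A \times A)|>\frac q2$.
\item[\rm (iii)] If $|A|>\sqrt q$, then $\vol(A \times A \times A \times A)=\F$.
\item[\rm (iv)] If $E \subset \F^3$ and $|E| \ge Cq^2$, then $|\vol(E)| \ge cq$ for an absolute constant $c>0$.
\end{itemize}
\end{theorem}

Most of the work in \cite{CHIKR} goes into (i) and (iv). The authors write $\det(x,y,z)=x \cdot (y \wedge z)$, where $\wedge$ is the cross product, and bound the $L^2$ norm of the function counting representations of a vector as $y \wedge z$. This takes two weighted incidence estimates proved with characters, a second moment bound for the plane sections of $E$, and a separate treatment of the origin.

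The closest later work is due to Vinh (\cite{V13}), who showed for odd $q$ that $|E| \ge 2q^2$ gives all volumes in $\F^3$. He works with the set
$$ E \wedge E=\{y \wedge z: y,z \in E\}$$
and counts it one plane at a time. His proof applies the incidence theorem of \cite{HI08} in $\F^3$ and again inside each plane, and ends with a concavity argument. His planar bound is useful only for planes holding more than $q$ points of $E$. An average plane holds about $|E|/q$ points, so the argument does not reach (i).

\subsection{Focus of this paper}

We give a short, self-contained proof of all of Theorem \ref{source}. From Vinh we take the idea of counting $E \wedge E$ plane by plane. The new point is that no incidence theory is needed inside the planes. By Cramer's rule, a vector in a plane is determined by its cross products with two basis vectors, so
$$ \text{\it $n$ vectors which span a plane have at least $\sqrt n$ cross products.}$$
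Summing this over all planes proves (i) and (iv) together, with $\frac95$ in place of $\frac{15}{8}$. Characters, representation functions and second moments of plane sections do not appear. Cramer's rule was used for a related purpose in \cite{V09}, to bound the multiplicities of cross products of Cartesian products within the $L^2$ method.

The proofs of (ii) and (iii) in \cite{CHIKR} combine row operations with a sum-product lemma quoted from \cite{BKT04} and \cite{Gl06}. Iosevich, Rudnev and Zhai (\cite{IRZ15}) prove a planar form of that lemma by an energy estimate and Cauchy--Schwarz. Here our simplification is more modest. We keep the row operations, and observe that after passing to exactly $q+1$ points the lemma reduces to the pigeonhole principle.

Theorem \ref{source} is proved in Sections \ref{secinc}--\ref{secprod}. Section \ref{secref} contains two refinements which are not needed for it. We deal only with which volumes occur. The method of \cite{CHIKR} also gives an asymptotic count of how often they occur, as noted in \cite{V09}, and we do not reprove that.

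\section{Statement of results}

\subsection{A geometric incidence estimate:}

The only incidence bound we use is the following case of a theorem of Hart and Iosevich (\cite{HI08}). We prove it by the standard second moment method; compare \cite{MP16}.

\begin{lemma} \label{miss} Let $E \subset \F^3$ be non-empty and let $t \ne 0$. Then at most $q^4/|E|$ vectors $v$ satisfy $x \cdot v \ne t$ for all $x \in E$. In particular,
\begin{equation} \label{few} |E \wedge E| \le \frac{q^4}{|E|} \quad \text{if} \ \vol(E) \ne \F. \end{equation}
\end{lemma}

\subsection{Distribution of volumes:}

\begin{theorem} \label{main} Let $E \subset \F^3$ be non-empty, with $|E \cap H_1| \le L$ and $|E \cap H_2| \le L^2$ for all $H_1$ and $H_2$. Then $\vol(E)=\F$ provided that
\begin{equation} \label{size} |E| \ge L\left(q+1+\frac{q^3}{|E|}\right). \end{equation}
\end{theorem}

Since $\frac95<\frac{15}{8}$, the following two special cases contain parts (i) and (iv) of Theorem \ref{source}.

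\begin{corollary} \label{cor} Let $E \subset \F^3$. If $E$ is product-like and $|E| \ge 6K^{\frac32}q^{\frac95}$, or if $E$ is arbitrary and $|E| \ge 2q^2$, then $\vol(E)=\F$.
\end{corollary}

\begin{theorem} \label{product} Let $E=P \times Q$, where $P \subset \F^2$ has more than $q$ points and $Q \subset \F^{d-2}$ spans $\F^{d-2}$. Then $|\vol(E)|>\frac q2$ if $d=3$, and $\vol(E)=\F$ if $d \ge 4$.
\end{theorem}

\begin{remark} For parts (ii) and (iii), and the analogue of (iii) in every dimension $d \ge 4$, take $P=A \times A$ and $Q=A \times \dots \times A$. This $Q$ spans, because $|A| \ge 2$ and so $Q-Q$ contains a non-zero multiple of each coordinate vector.
\end{remark}

\subsection{Two refinements:}

\begin{theorem} \label{fivethirds} Suppose that $E \subset \F^3 \setminus \{0\}$ and $|E \cap H_1| \le k$ for all $H_1$. Then
$$ \vol(E)=\F \quad \text{if} \ |E| \ge \max\{16kq,\, 4q^{\frac53}\}.$$
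\end{theorem}

After discarding the origin, this applies to product-like sets with $|E| \ge Cq^{\frac53}$, where $C$ depends only on $K$. In particular, the $3$ by $3$ determinants with entries in $A$ cover $\F$ once $|A|$ exceeds a suitable constant multiple of $q^{\frac59}$.

\begin{theorem} \label{sharp} If $d \ge 3$, $E \subset \F^d$ and $|E|>q^{d-1}$, then $\vol(E)=\F$.
\end{theorem}

\begin{remark} Earlier sufficient sizes were $(d-1)q^{d-1}$ in \cite{V13}, $2q^{d-1}$ in \cite{IRZ15} (for volumes of simplices), and $q^{d-1}+O(q^2)$ for $d \ge 4$ in \cite{N20}. It was conjectured in \cite{IRZ15} that $q^{d-1}+1$ points determine all volumes of simplices. Translating a point of $E$ to the origin, we see that Theorem \ref{sharp} confirms this for $d \ge 3$. We make no claim about $d=2$.
\end{remark}

\section{Proof of the incidence estimate (Lemma \ref{miss})} \label{secinc}

Choose $v \in \F^3$ uniformly at random, and let $\phi_x=\mathbf 1_{\{x \cdot v=t\}}-q^{-1}$. For every $x$ we have ${\mathbb E}\,\phi_x^2 \le q^{-1}$. For $x \ne y$ we have ${\mathbb E}\,\phi_x\phi_y \le 0$. Indeed, the events $x \cdot v=t$ and $y \cdot v=t$ are independent if $x,y$ are linearly independent, and disjoint otherwise, since $t \ne 0$. Their covariance is therefore at most $0$, and it equals ${\mathbb E}\,\phi_x\phi_y$ because at least one of the two events has probability $q^{-1}$. Hence
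$$ {\mathbb E}\Big(\sum_{x \in E} \phi_x\Big)^2 \le \frac{|E|}{q}.$$
If $x \cdot v \ne t$ for all $x \in E$, the sum in parentheses equals $-|E|/q$. This can happen with probability at most $q/|E|$, that is, for at most $q^4/|E|$ vectors $v$.

If $t \notin \vol(E)$, then $t \ne 0$, since repeating a row gives volume $0$. Every $v \in E \wedge E$ is then among the vectors just counted, and (\ref{few}) follows. \qed

\section{Proof of the volume estimates (Theorem \ref{main} and Corollary \ref{cor})}

From now on a {\it plane} in $\F^3$ means a two-dimensional linear subspace. For a plane $H$, let $w(H)$ be the number of non-zero elements of $E \wedge E$ on the line $H^{\perp}$. Each non-zero vector is normal to exactly one plane, so
\begin{equation} \label{split} \sum_H w(H)=|E \wedge E|-1. \end{equation}
The key estimate, proved in the next section, is the following.

\begin{lemma} \label{key} If $E \cap H$ spans the plane $H$, then $|E \cap H| \le (w(H)+1)^2$.
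\end{lemma}

\subsection{Proof of Theorem \ref{main}:}

Every plane satisfies
$$ |E \cap H| \le L\,(w(H)+1).$$
If $E \cap H$ spans $H$, this is the geometric mean of the bounds $L^2$ and $(w(H)+1)^2$. Otherwise $E \cap H$ lies in some $H_1$ and has at most $L$ points.

There are $q^2+q+1$ planes, and each point lies in at least $q+1$ of them. If $\vol(E) \ne \F$, then summing over $H$ and using (\ref{split}) and (\ref{few}) gives
$$ (q+1)|E| \le \sum_H |E \cap H| \le L\left(q^2+q+1+\frac{q^4}{|E|}\right).$$
Dividing by $q+1$, we get $|E|<L(q+1+q^3/|E|)$, contrary to (\ref{size}). \qed

\subsection{Proof of Corollary \ref{cor}:}

In the product-like case take $L=K|E|^{\frac13}$. Then (\ref{size}) holds because
$$ \frac{|E|}{L}=\frac{|E|^{\frac23}}{K} \ge 3q^{\frac65} \ge q+1+\frac{q^3}{|E|}.$$
In the general case take $L=q$. Then $|E|/L \ge 2q \ge q+1+\frac q2 \ge q+1+q^3/|E|$. \qed

\section{Proof of the key estimate (Lemma \ref{key})}

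Choose a basis $y,z$ of $H$ from $E$, so that $y \wedge z \ne 0$. If $x=ay+bz$, then
$$ x \wedge z=a\,(y \wedge z) \quad \text{and} \quad y \wedge x=b\,(y \wedge z).$$
Thus $x \in E \cap H$ is determined by the pair $(x \wedge z,\, y \wedge x)$. Both entries lie in $(E \wedge E) \cap H^{\perp}$, which has $w(H)+1$ elements. \qed

\section{Proof of Theorem \ref{product}} \label{secprod}

We may assume that $|P|=q+1$. The $\frac{q(q+1)}{2}$ pairs of points of $P$ are shared among $q+1$ directions, so some direction receives at most $\frac q2$ pairs. A line with $n$ points of $P$ carries at least $n-1$ pairs. Hence $P$ meets at least $q+1-\frac q2$ of the affine lines in this direction. There are only $q$ such lines, so one of them contains distinct points $u,u' \in P$. These lines are then the level sets of $p \mapsto \det(u-u',p)$, and therefore
$$ S=\{\det(u-u',p): p \in P\} \quad \text{satisfies} \quad |S|>\frac q2.$$

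If $d=3$, fix a non-zero $c \in Q$. The rows $(u,c)$, $(p,c)$, $(u',c)$ have determinant $c\det(u-u',p-u')$, which takes $|S|$ values as $p$ runs over $P$.

If $d \ge 4$, we use the block matrix of \cite{CHIKR}, which appears for general $d$ in \cite{KPSV19}. Fix a basis $c^1, \dots, c^{d-2}$ in $Q$. For $p,p' \in P$ take the rows
$$ (u,c^1), \ (p,c^2), \ (u',c^1), \ (p',c^2), \quad \text{followed by } (u,c^j) \text{ for } 3 \le j \le d-2.$$
Subtracting the third row from the first and the fourth from the second shows that the determinant is
$$ \det(u-u',p-p') \cdot \det(c^1, \dots, c^{d-2}).$$
So $\vol(E)$ contains a non-zero dilate of $S-S$. Finally $S-S=\F$, because for every $t$ the sets $S$ and $S+t$ are too large to be disjoint. \qed

\vskip.125in

This completes the proof of Theorem \ref{source}.

\section{Proof of the refinements (Theorem \ref{fivethirds} and Theorem \ref{sharp})} \label{secref}

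\subsection{Proof of Theorem \ref{fivethirds}:}

We apply Lemma \ref{key} to typical planes only, and find these by a variance computation, as in \cite{N20}. For uniformly random $v \in \F^3$, the number $N$ of $x \in E$ with $x \cdot v=0$ has mean $\mu=|E|/q \ge 16k \ge 16$. The events $x \cdot v=0$ and $y \cdot v=0$ are independent unless $x,y$ are proportional. There are at most $k|E|$ such ordered pairs, so $N$ has variance at most $k\mu$. By Chebyshev's inequality, $N<\frac{\mu}{2}$ with probability at most $4k/\mu \le \frac14$.

Thus $N \ge \frac{\mu}{2}$ for at least $\frac34q^3-1 \ge \frac12q^3$ non-zero vectors $v$, and so more than $\frac12q^2$ planes contain at least $\frac{\mu}{2}$ points of $E$. As $\frac{\mu}{2}>k$, each of these planes $H$ is spanned by $E \cap H$, and Lemma \ref{key} gives $w(H) \ge \sqrt{\mu/2}-1 \ge \frac14\sqrt{\mu}$. Using (\ref{split}) and $\mu \ge 4q^{\frac23}$, we obtain
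$$ |E|\,|E \wedge E|>q\mu \cdot \frac{q^2}{2} \cdot \frac{\sqrt{\mu}}{4}=\frac{q^3\mu^{\frac32}}{8} \ge q^4.$$
The theorem now follows from (\ref{few}). \qed

\subsection{Proof of Theorem \ref{sharp}:}

Let $d=3$. A set with more than $q^2$ points spans $\F^3$. By (\ref{few}), it is therefore enough to show that
\begin{equation} \label{grow} |E \wedge E| \ge |E| \quad \text{whenever $E$ spans } \F^3. \end{equation}

Let $l_1, \dots, l_n$ be the one-dimensional subspaces which contain a non-zero point of $E$. We claim that there are distinct planes $\Pi_1, \dots, \Pi_n$, each spanned by points of $E$, with $l_i \subset \Pi_i$. This is the matching form of the de Bruijn--Erd\H os theorem (see \cite{Gr70}), and we recall its proof by the rank argument of Bose (\cite{Bo49}).

Let $M$ be the real incidence matrix whose rows are indexed by the $l_i$ and whose columns are indexed by the planes spanned by points of $E$. Two of the lines lie in exactly one such plane. Since $E$ spans $\F^3$, the line $l_i$ lies in $r_i \ge 2$ of them. So $MM^T$ is the all-ones matrix plus ${\rm diag}(r_i-1)$, which is positive definite. Hence $M$ has a non-zero $n$ by $n$ minor, and any non-zero term in the expansion of this minor provides the planes $\Pi_i$.

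Now pick $y \in E \cap \Pi_i$ outside $l_i$. The linear map $x \mapsto x \wedge y$ is injective on $l_i$, so $w(\Pi_i)$ is at least the number of non-zero points of $E$ on $l_i$. Summing over $i$ and using (\ref{split}) gives (\ref{grow}).

For $d \ge 4$ we use induction. After applying an element of $SL_d(\F)$, we may assume that $(1,0,\dots,0) \in E$. Deleting the first coordinate maps $E$ onto a set $E' \subset \F^{d-1}$ with $|E'| \ge |E|/q>q^{d-2}$. Taking $(1,0,\dots,0)$ as the first row shows that $\vol(E) \supset \vol(E')=\F$. \qed

\end{document}
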